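\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vX}{\mathbf{X}}

\begin{document}

\title{Accelerated tunneling of ultracold fermions in microscopically tailored optical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a method to speed up the dynamics of ultracold fermions in an arbitrary two-dimensional optical potential by any factor $G$, without changing the atomic species or the site separation. It uses two time-modulated standing waves along each axis, coarse enough to pass through the objective that projects the potential. These waves compress and release the wave function in a cycle of six strokes, which on average replaces the mass $m$ by $m/G$. For smooth pair interactions, we prove that the stroboscopic many-body evolution reproduces the undriven one $G$ times faster, with an error bound independent of $G$ and of the size of the pattern. Tunneling rates are then no longer limited by the lattice recoil energy, which bounds the width of the lowest band in every static lattice. The drive requires a potential depth of order $G^2\ln^2G$. Furthermore, we show that no diffraction-limited scalar potential, whatever its time dependence, achieves this speed-up with a depth of lower order.
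\end{abstract}

\tableofcontents

\section{Introduction}

Fermionic atoms tunneling between optical traps realize the Hubbard model with adjustable parameters~\cite{Esslinger2010}. The pace of such an experiment is set by the tunneling energy $J$. It determines how long a state preparation takes and how small stray potentials have to be. For atoms of mass $m$ and a site separation $a$, the lowest band of a static lattice allows at most $J\sim\hbar^2/ma^2$. Fast tunneling has therefore called for light atoms and closely spaced traps.

Zimmermann \emph{et al}~\cite{Zimmermann2011} combined both by projecting programmable tweezer patterns onto $^6$Li through a high-resolution objective. They estimated a tunneling rate of about 800\,Hz at $a=1.2\,\mu$m. Since then, coherent tunneling has been observed in double wells~\cite{Kaufman2014,Murmann2015}, chains~\cite{Spar2022} and plaquettes~\cite{Yan2022} of tweezers, and arbitrary patterns can now be refreshed at tens of megahertz~\cite{Deters2026}. These advances leave the bound on $J$ in place. Short-wavelength lattices~\cite{Su2023} and proposed dynamical sub-wavelength lattices~\cite{Nascimbene2015} reduce $a$, but are periodic. Excited bands are wider, but change the orbitals and decay through collisions~\cite{Mueller2007}. Shaking within a single band multiplies $J$, at leading order, by the average of a phase factor, which cannot increase its magnitude~\cite{Eckardt2017}.

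Several approaches address the kinetic energy itself. Rapidly oscillating fields are known to modify the effective mass~\cite{Rahav2003,Dodin2008}. Fast-forward potentials accelerate a given evolution~\cite{Masuda2008,Masuda2010}, including tunneling~\cite{Khujakulov2016}, but are in general built from the wave function to be accelerated. Closest to our work is Hamiltonian amplification, in which alternating squeezing operations speed up quadratic Hamiltonians~\cite{Arenz2020}, as demonstrated with a trapped ion~\cite{Burd2024}. Beauchard and Pozzoli likewise used dilations to contract time~\cite{Beauchard2024a}. Both rely on controls quadratic in the position, whose optical depth would grow with the size of the system. With bounded controls, state-to-state transfer in arbitrarily short time is possible on a torus~\cite{Beauchard2024b}, but that result does not quantify the required amplitude. We are not aware of a scheme that accelerates the dynamics in an arbitrary extended potential by an arbitrary factor at a size-independent depth.

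In this work, we construct such a scheme and determine its minimum cost. We take from~\cite{Arenz2020,Beauchard2024a} the idea that compression amplifies the kinetic energy. The new ingredient is a sequence of bounded, periodic compressions, each strongly inhomogeneous, whose combined effect is an exactly uniform reduction of the mass. We prove that it speeds up all sufficiently smooth states simultaneously (theorem~\ref{thm:main}). Moreover, we show that its depth has the lowest possible order in the speed-up (theorem~\ref{thm:lower}). All results are analytic, and the numbers we quote are evaluations of closed formulas.

\section{Fermions in diffraction-limited potentials}\label{sec:model}

We first specify the system and the limit to be overcome. We consider $N$ atoms moving in a plane, with the reference Hamiltonian
\begin{equation}\label{eq:Hstar}
H_*=T+\mathcal V+\mathcal W=\sum_j\frac{\vp_j^2}{2m}+\sum_jV(\vx_j)+\sum_{i<j}w(\vx_i-\vx_j).
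\end{equation}
The trapping potential $V$ and the even pair potential $w$ are real and spin-independent. We assume that they and their derivatives up to fourth order are bounded and continuous. No periodicity is required, so $V$ may describe any tweezer pattern of any extent.

Light of wavelength $\lambda$ projected through an objective of numerical aperture NA forms intensity patterns with wave vectors $|\vq|\le k=4\pi\,\mathrm{NA}/\lambda$. For the setup of~\cite{Zimmermann2011}, $k=8.7\,\mu\mathrm{m}^{-1}$. We call a bounded function \emph{band-limited} if its Fourier transform is supported in this disc. A real potential $U(\vx,t)$ is \emph{admissible} if it is band-limited at each time and piecewise continuous in time in the supremum norm. Its \emph{depth} $U_0$ is the smallest number such that $|U(\vx,t)-c(t)|\le U_0$ for a suitable uniform offset $c(t)$.

The static limit follows from a standard variational argument. Let $V$ be periodic with spacing $a$, and let $\psi_0$ be the real Bloch function at the bottom of the lowest band. The trial state $e^{i\vq\cdot\vx}\psi_0$ gives $E(\vq)-E(0)\le\hbar^2q^2/2m$. If $J$ denotes one quarter of the band width along an axis, then
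\begin{equation}\label{eq:ceiling}
J\le\frac{\pi^2\hbar^2}{8ma^2},
\end{equation}
regardless of the depth and shape of the wells. For $^6$Li at $a=1.2\,\mu$m this means $J/2\pi\hbar\le1.44$\,kHz. The estimate of~\cite{Zimmermann2011} is thus already within a factor of two of the limit.

Our aim is to realize $GH_*$ for any $G>1$. This multiplies all tunneling and interaction energies by $G$ and leaves the orbitals and the geometry unchanged. The term $G\mathcal V$ only requires more laser power, and we assume that the interaction strength can be set to $G\mathcal W$. The obstacle is the term $GT$, which corresponds to a mass $m/G$.

\section{Optical drive}\label{sec:drive}

The drive consists of standing waves with wave numbers $\kappa$ and $2\kappa$, where $2\kappa\le k$. We describe a single stroke along one axis before combining strokes into a cycle. In this section and the next we use units with $\hbar=m=\kappa=1$, except where these symbols appear explicitly, and write $\{A,B\}=AB+BA$.

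\subsection{Single compression stroke}

A stroke pulls the atoms towards the points $x=\theta$ (mod $2\pi$) and then returns them. Let $\Phi_r$ be the flow of the equation $dx/dr=-\sin(x-\theta)$. It obeys
\[
\tan\frac{\Phi_r(x)-\theta}{2}=e^{-r}\tan\frac{x-\theta}{2},
\]
and differentiation gives
\begin{equation}\label{eq:jac}
\frac1{\Phi_r'(x)}=\cosh r+\sinh r\,\cos(x-\theta).
\end{equation}
The corresponding unitary $D$ is defined by $(D^\dagger\psi)(x)=\sqrt{\Phi_r'(x)}\,\psi(\Phi_r(x))$. The potential that drives this flow follows from the fast-forward construction~\cite{Masuda2010,Patra2017}. For the present flow it contains only two spatial harmonics.

\begin{lemma}\label{lem:stroke}
Let $\theta$ be fixed, let $r(t)$ be twice continuously differentiable, and set
\begin{equation}\label{eq:u}
u(x,t)=-\ddot r\cos(x-\theta)+\tfrac14\dot r^2\cos2(x-\theta),
\qquad R(t)=e^{i\dot r\cos(x-\theta)}D .
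\end{equation}
Then
\begin{equation}\label{eq:frame}
R^\dagger\left(i\partial_t-\tfrac12p^2-u\right)R=i\partial_t-K-\tfrac14\dot r^2,
\end{equation}
where
\[
K=\tfrac12\left(p\cosh r+A\sinh r\right)^2,\qquad A=\tfrac12\{\cos(x-\theta),p\}.
\]
\end{lemma}

\begin{proof}
Put $S=\frac12\{\sin(x-\theta),p\}$ and $\varphi=\dot r\cos(x-\theta)$. Conjugation with $e^{i\varphi}$ turns the bracket in (\ref{eq:frame}) into
\[
i\partial_t-\partial_t\varphi-\tfrac12(p+\partial_x\varphi)^2-u
= i\partial_t+\dot rS-\tfrac12p^2-\tfrac14\dot r^2 .
\]
Differentiating the definition of $D^\dagger$ yields $\partial_rD=iSD$, and hence $D^\dagger(i\partial_t+\dot rS)D=i\partial_t$. By the chain rule, $D^\dagger pD=\frac12\{1/\Phi_r',p\}$. By (\ref{eq:jac}), this equals $p\cosh r+A\sinh r$.
\end{proof}

The lemma is exact for all states and all speeds of the stroke. In the co-moving frame, the drive has disappeared and only the kinetic energy is modified.

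\subsection{Kinetic energy in the co-moving frame}

A single stroke raises the kinetic energy by $e^{2r}$ at $x=\theta$ and lowers it by the same factor at $x=\theta+\pi$. To remove this inhomogeneity, we expand $K$ in spatial harmonics. We write $A=\frac12(A_++A_-)$ with
\[
A_\pm=e^{\pm i(x-\theta)}\left(p\pm\tfrac12\right),\qquad A_-=A_+^\dagger .
\]
These are the ladder operators of a well-known representation of SL$(2,\mathbb R)$~\cite{Bargmann1947}. From $pe^{\pm ix}=e^{\pm ix}(p\pm1)$ one finds
\begin{gather*}
\{p,A_+\}=2e^{i(x-\theta)}\left(p+\tfrac12\right)^2,\qquad
A_+^2=e^{2i(x-\theta)}\left(p+\tfrac12\right)\left(p+\tfrac32\right),\\
\{A_+,A_-\}=2p^2+\tfrac12 .
\end{gather*}
With $\gamma(r)=1+\frac32\sinh^2r$, this results in
\begin{align}
K={}&\gamma(r)\frac{p^2}{2}+\frac{\sinh^2r}{16}
+\frac{\sinh r\cosh r}{2}\left[e^{i(x-\theta)}\left(p+\tfrac12\right)^2+\mathrm{h.c.}\right]\nonumber\\
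&+\frac{\sinh^2r}{8}\left[e^{2i(x-\theta)}\left(p+\tfrac12\right)\left(p+\tfrac32\right)+\mathrm{h.c.}\right].\label{eq:K}
\end{align}
Both square brackets vanish when summed over $\theta=0$, $2\pi/3$ and $4\pi/3$. Up to a constant, the average of three shifted strokes is therefore the kinetic energy of a free particle with the reduced mass $1/\gamma(r)$.

\subsection{Drive cycle}

We now fix a cycle period $t_c$ and a fraction $0<\delta<1$ of it for the strokes. Each stroke lasts $\tau=\delta t_c/6$ and follows
\begin{equation}
r(t)=r_0\sin^2(\pi t/\tau),\qquad 0\le t\le\tau .
\end{equation}
Since $r=\dot r=0$ at both ends, $R$ equals the identity there, and $\theta$ can be changed between strokes. One cycle consists of
\begin{enumerate}
\item[(a)] three strokes with $\theta=0,\ 2\pi/3,\ 4\pi/3$;
\item[(b)] a window of duration $(1-\delta)t_c$ with $r=0$;
\item[(c)] three strokes with $\theta=4\pi/3,\ 2\pi/3,\ 0$.
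\end{enumerate}
The strokes act along both axes at once. As in other time-averaged traps~\cite{Zimmermann2011,Yan2022}, the pattern $V$ is strobed. Its relative strength $\xi(t)$ is $1/(1-\delta)$ in the window and zero during the strokes. The total optical potential for an atom at $\vx=(x,y)$ is
\begin{equation}\label{eq:U}
U(\vx,t)=u(x,t)+u(y,t)+G\,\xi(t)V(\vx).
\end{equation}
It is admissible whenever $V$ is band-limited. The drive $u$ depends neither on $V$ nor on the state of the atoms.

The average of $\cosh2r$ over a stroke is $\cosh r_0\,I_0(r_0)$, where $I_0$ is the modified Bessel function. We choose $r_0$ such that the cycle average of $\gamma$ equals $G$, that is,
\begin{equation}\label{eq:G}
G=1+\tfrac34\delta\left[\cosh r_0\,I_0(r_0)-1\right].
\end{equation}
This equation has a unique positive solution for each $G>1$. For $\delta=3/4$, the speed-ups $G=2$, 10 and 100 correspond to $r_0\approx1.27$, 2.40 and 3.70. In general, $I_0\ge1$ implies $\cosh r_0\le4G/3\delta$. Using $|\dot r|\le\pi r_0/\tau$ and $|\ddot r|\le2\pi^2r_0/\tau^2$, and restoring units, we obtain the depth
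\begin{equation}\label{eq:depth}
U_0\le\frac{18\pi^2m\,r_0(r_0+8)}{(\kappa\delta t_c)^2}+\frac{G\sup|V|}{1-\delta},
\qquad r_0\le\ln\frac{3G}{\delta}.
\end{equation}

\section{Atoms in driven micro-potentials}\label{sec:atoms}

Section~\ref{sec:drive} shows that the cycle average of the Hamiltonian has the desired form. However, the instantaneous Hamiltonian is unbounded and its modulation grows with $G$. We now prove that the average nevertheless governs the dynamics, uniformly in $G$.

\subsection{Accelerated many-body dynamics}

Let $\mathcal U(t)$ be the propagator of $T+\sum_jU(\vx_j,t)+G\mathcal W$ with the potential (\ref{eq:U}). We use the Sobolev norms $\|\psi\|_l=\|(1+T)^{l/2}\psi\|$ and denote the corresponding spaces by $H^l$. These norms depend only on the momentum distribution of $\psi$, and not on the area it occupies.

\begin{theorem}\label{thm:main}
Let $G>1$, $0<\delta<1$ and $t_c>0$, and put $h=Gt_c$. For every normalized $\psi\in H^6$ and every positive multiple $t$ of $t_c$,
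\begin{equation}\label{eq:main}
\left\|\mathcal U(t)\psi-e^{i\alpha(t)}e^{-iGH_*t}\psi\right\|
\le Gt\left[Ch^2\|\psi\|_6+\delta N(N-1)\sup|w|\right].
\end{equation}
The phase $\alpha(t)$ does not depend on $\psi$. The constant $C$ depends only on $N$ and on the suprema of $V$, $w$ and their derivatives up to fourth order.
\end{theorem}

Here $s=Gt$ is the time that has elapsed in the reference system, and $h$ is the length of one cycle on that clock. For a given $s$ and a given accuracy, $h$ and $\delta$ can thus be chosen once for all $G$. The depth (\ref{eq:depth}) is then of order $G^2\ln^2G$. For $w=0$, there is no need to make $\delta$ small.

\begin{proof}
We apply the transformations $\Phi_r$ and $R$ to each of the $2N$ coordinates. They act identically on all atoms and therefore preserve the exchange symmetry.

\emph{Interaction during the strokes.} We first replace $G\mathcal W$ by $G\,\mathcal W\circ\Phi_r^{-1}$ in the laboratory Hamiltonian. The two differ only during the strokes, and by at most $GN(N-1)\sup|w|$. By Duhamel's formula, the propagator changes in norm by at most the second term of (\ref{eq:main}). It remains to treat the modified Hamiltonian. Its interaction becomes exactly $G\mathcal W$ in the co-moving frame.

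\emph{Co-moving frame.} We use lemma~\ref{lem:stroke} and absorb the scalar terms $\dot r^2/4$ and $\sinh^2r/16$ into the phase $\alpha$. Let $\mathcal K$ be the sum of the remaining terms of (\ref{eq:K}) over all coordinates. Since $R$ is the identity whenever $\xi\neq0$, the generator in the time $s$ is
\[
H_0(s)=H_*+Y(s),\qquad Y=G^{-1}\mathcal K-T+(\xi-1)\mathcal V .
\]
It has period $h$. The cancellation in (\ref{eq:K}), the choice (\ref{eq:G}) and the symmetry of the cycle give
\begin{equation}\label{eq:sym}
\int_0^hY(s)\,ds=0,\qquad Y(h-s)=Y(s).
\end{equation}
All $r$-dependent prefactors in (\ref{eq:K}) are at most $\gamma(r)$. Multiplication by $e^{\pm ix}$, $\mathcal V$ or $\mathcal W$ is bounded on $H^l$ for $l\le4$. Hence each of the operators $O=Y(s)$, $H_0(s)$ and $H_*$ satisfies
\begin{equation}\label{eq:bound}
\|O\chi\|_l\le c\,\mu(s)\|\chi\|_{l+2}\quad(l=0,2,4),
\qquad \mu=1+\frac{\gamma(r)}{G}+\xi .
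\end{equation}
The constant $c$ depends only on the quantities listed in the theorem. The weight $\mu$ has large peaks, but its cycle average equals 3 for all $G$ and $\delta$. This is the origin of the uniformity.

\emph{Averaging.} We define
\[
F_1(s)=-i\int_0^sY(s')\,ds',\qquad L=H_0F_1-F_1H_*,\qquad F_2(s)=-i\int_0^sL(s')\,ds' .
\]
By (\ref{eq:sym}), $F_1$ has period $h$ and obeys $F_1(h-s)=-F_1(s)$. Consequently $L(h-s)=-L(s)$, so that $L$ has zero mean and $F_2$ is periodic as well. Both $F_1$ and $F_2$ vanish at all multiples of $h$. From (\ref{eq:bound}) we obtain successively
\begin{align*}
\|F_1\chi\|_l&\le3ch\,\|\chi\|_{l+2}&&(l=0,2,4),\\
\|L\chi\|_l&\le6c^2h\,\mu\,\|\chi\|_{l+4}&&(l=0,2),\\
\|F_2\chi\|_l&\le18c^2h^2\|\chi\|_{l+4}&&(l=0,2).
\end{align*}
Let $\psi(s)=e^{-iH_*s}\psi$ and $\chi(s)=(1+F_1+F_2)\psi(s)$. Then
\begin{align*}
(i\partial_s-H_0)\chi
&=\left[Y+L+(1+F_1+F_2)H_*-H_0(1+F_1+F_2)\right]\psi(s)\\
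&=-(H_0F_2-F_2H_*)\psi(s).
\end{align*}
The norm of this residual is at most $36c^3h^2\mu(s)\|\psi(s)\|_6$.

\emph{Control of the norm.} For $l=0,2,4$ we have $\|\chi\|_{l+2}\le\|H_*\chi\|_l+c'\|\chi\|_l$, with $c'$ set by the norm of $1-\mathcal V-\mathcal W$ on $H^l$. Together with (\ref{eq:bound}), this shows that $\|\psi\|_6$ is equivalent to $\sum_{n=0}^3\|H_*^n\psi\|$. The latter is conserved. Hence $\|\psi(s)\|_6\le c''\|\psi\|_6$ for all $s$, with $c''$ depending on the same quantities as $c$.

\emph{Return to the laboratory frame.} The state $e^{i\alpha}R(t)\chi(Gt)$ is continuous in $H^2$ and piecewise differentiable in $L^2$. It starts at $\psi$ and solves the modified Schr\"odinger equation up to the residual above. By Duhamel's formula, its distance from the exact solution is at most the integrated residual. After an integer number of cycles this is at most $108c^3c''h^2s\|\psi\|_6$. At these times $R=1$ and $F_1=F_2=0$, so the state equals $e^{i\alpha}\psi(s)$. This gives the first term of (\ref{eq:main}).
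\end{proof}

The theorem concerns the full continuum Hamiltonian and makes no single-band approximation. If $H_*$ is described by a Hubbard model, the driven atoms follow the same model at the end of each cycle, with all energies multiplied by $G$. In particular, the tunneling energy $GJ$ exceeds the static limit (\ref{eq:ceiling}) for sufficiently large $G$, at an unchanged site separation.

A stray potential $V_{\rm s}$ that is not scaled with $G$ adds at most $sN\sup|V_{\rm s}|/G$ to (\ref{eq:main}), again by Duhamel's formula. For a given reference time, the bound on its effect is thus reduced by the factor $G$.

\subsection{Ideal Fermi gas of arbitrary size}

Without interactions, the error of correlation functions is also independent of the atom number. Let $\hat c(f)$ annihilate a fermion in the orbital $f$.

\begin{corollary}
Let $w=0$, and let $f_1,\dots,f_{2n}\in H^6$ be normalized orbitals. For any initial many-body state and any positive multiple $t$ of $t_c$, the expectation values of
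\[
\hat c^\dagger(f_1)\cdots\hat c^\dagger(f_n)\,\hat c(f_{n+1})\cdots\hat c(f_{2n})
\]
in the driven system at time $t$ and in the reference system at time $s=Gt$ differ by at most $C'sh^2\sum_i\|f_i\|_6$. The constant $C'$ depends only on the bounds on $V$ and its derivatives.
\end{corollary}

\begin{proof}
Let $\mathcal U$ and $\mathcal U_*$ be the two one-particle propagators. In the Heisenberg picture, $\hat c(f)$ becomes $\hat c(\mathcal U^\dagger f)$ and $\hat c(\mathcal U_*^\dagger f)$, respectively. With $g=\mathcal U_*^\dagger f$, unitarity gives
\[
\|\mathcal U^\dagger f-e^{-i\alpha}\mathcal U_*^\dagger f\|=\|\mathcal Ug-e^{i\alpha}\mathcal U_*g\|\le Cc''sh^2\|f\|_6
\]
by theorem~\ref{thm:main} for $N=1$. The phases cancel in the product. Since $\|\hat c(f)\|=\|f\|$, replacing the $2n$ factors one at a time proves the claim.
\end{proof}

\section{Minimum potential depth}\label{sec:lower}

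We now ask whether a different drive could reach the same speed-up with a shallower potential. A general scheme has to work for a single atom, so we set $N=1$, restore units and allow any admissible $U(\vx,t)$. An atom of mass $m/G$ responds to a momentum kick with a $G$ times larger displacement. We show that a potential of given depth can amplify this response only at a limited exponential rate.

\subsection{Response to a momentum kick}

Classically, such a bound follows from the maximum curvature of the potential. In the quantum case, the positions with and without the kick do not commute, and we need an operator version of Bernstein's inequality. Inequalities of this type were established in~\cite{Aleksandrov2011}. We give a short proof with an explicit constant.

\begin{lemma}\label{lem:lip}
Let $\vX$ and $\vX'$ each be a pair of commuting self-adjoint operators, and suppose that $\|e^{i\vq\cdot\vX'}-e^{i\vq\cdot\vX}\|\le|\vq|\,d$ for all $\vq$. Then every band-limited function $f$ satisfies
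\[
\|f(\vX')-f(\vX)\|\le6kd\sup|f| .
\]
\end{lemma}

\begin{proof}
We use the convention $g(\vx)=(2\pi)^{-2}\int\hat g(\vq)e^{i\vq\cdot\vx}d^2q$. Let $\hat g_1=1$ on the disc $|\vq|\le2k$ and $\hat g_2=4\pi/k^2$ on the disc $|\vq|\le k$, with both vanishing elsewhere. The functions $g_1$ and $g_2$ are real, and $\|g_1\|\,\|g_2\|=2$ in the $L^2$ norm. Their product is integrable, and its Fourier transform equals 1 for $|\vq|\le k$. Hence $f=(g_1g_2)*f$. If the spectrum of $f$ touches the rim of the disc, this identity follows from that for $f(\nu\vx)$ by letting $\nu\uparrow1$.

Write $B_j(\vz)=g_j(\vX-\vz)$ and $B'_j(\vz)=g_j(\vX'-\vz)$. Then, in the weak sense,
\[
f(\vX')-f(\vX)=\int f(\vz)\left[B_1'(B_2'-B_2)+(B_1'-B_1)B_2\right]d^2z .
\]
For a normalized vector $\psi$, the spectral theorem gives $\int\|B_j\psi\|^2d^2z=\int\|B'_j\psi\|^2d^2z=\|g_j\|^2$. Plancherel's theorem in $\vz$ gives
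\[
\int\|(B_j'-B_j)\psi\|^2d^2z
=\int|\hat g_j(\vq)|^2\left\|(e^{i\vq\cdot\vX'}-e^{i\vq\cdot\vX})\psi\right\|^2\frac{d^2q}{(2\pi)^2}
\le k_j^2d^2\|g_j\|^2,
\]
where $k_1=2k$ and $k_2=k$. By the Cauchy--Schwarz inequality, each matrix element of $f(\vX')-f(\vX)$ between normalized vectors is at most $(k_1+k_2)\,d\,\|g_1\|\,\|g_2\|\sup|f|=6kd\sup|f|$.
\end{proof}

For an initial state $\psi$, let $\rho(t)$ be the expectation value of $e^{i\vq\cdot\vx}$ at time $t$, that is, a Fourier component of the density. Let $\rho'(t)$ be the same quantity for the kicked initial state $e^{i\vq\cdot\vx}\psi$.

\begin{lemma}\label{lem:response}
In any admissible potential of depth $U_0>0$, and for all $\psi$, $\vq$ and $t>0$,
\begin{equation}\label{eq:response}
|\rho'(t)-\rho(t)|\le\frac{\hbar q^2}{m}\,\frac{\sinh\Lambda t}{\Lambda},
\qquad\Lambda^2=\frac{6k^2U_0}{m}.
\end{equation}
\end{lemma}

\begin{proof}
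Let $\vX(t)$ be the Heisenberg position operator and $\vX'(t)=e^{-i\vq\cdot\vx}\vX(t)e^{i\vq\cdot\vx}$. Bernstein's inequality~\cite{Boas1954} states that a bounded function on a line with spectrum in $[-k,k]$ has a derivative of at most $k$ times its supremum norm. For a unit vector $\ve$, the band-limited function $f_t=\ve\cdot\nabla U(\cdot,t)$ therefore obeys $\sup|f_t|\le kU_0$.

The states with $|\vx|\psi\in L^2$ and $\nabla\psi\in L^2$ form a space that is invariant under the evolution and the kick. It is thus a common core for $\ve\cdot\vX(t)$ and $\ve\cdot\vX'(t)$. On this space, the Heisenberg equations integrate to
\[
\ve\cdot\vX(t)=\ve\cdot\vx+\frac tm\,\ve\cdot\vp-\frac1m\int_0^t(t-t')f_{t'}(\vX(t'))\,dt' .
\]
The kick shifts $\vp$ by $\hbar\vq$, so that
\[
\ve\cdot\left[\vX'(t)-\vX(t)\right]=\frac{\hbar t}{m}\,\ve\cdot\vq
-\frac1m\int_0^t(t-t')\left[f_{t'}(\vX'(t'))-f_{t'}(\vX(t'))\right]dt' .
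\]
The right-hand side is a bounded operator. Let $d(t)$ be the supremum of its norm over all $\ve$, which is a continuous function of $t$. Duhamel's formula shows that $\vX(t)$ and $\vX'(t)$ satisfy the hypothesis of lemma~\ref{lem:lip} with $d=d(t)$. Consequently
\[
d(t)\le\frac{\hbar|\vq|}{m}\,t+\Lambda^2\int_0^t(t-t')\,d(t')\,dt' .
\]
Iteration yields $d(t)\le(\hbar|\vq|/m)\sinh(\Lambda t)/\Lambda$. Finally,
\[
|\rho'(t)-\rho(t)|\le\|e^{i\vq\cdot\vX'(t)}-e^{i\vq\cdot\vX(t)}\|\le|\vq|\,d(t). \qedhere
\]
\end{proof}

\subsection{Optimality of the drive}

We denote by $\sigma(s)$ the value of $|\rho'(s)-\rho(s)|$ under the reference Hamiltonian $H_*$.

\begin{theorem}\label{thm:lower}
Fix $V$, a normalized state $\psi$, a wave vector $\vq$, a reference time $s>0$ and an accuracy $0\le\varepsilon<\sigma(s)/4$. Put
\[
\beta=\frac{m\,[\sigma(s)-4\varepsilon]}{\hbar q^2s}.
\]
Suppose that, within the time $s/G$, an admissible potential takes both $\psi$ and $e^{i\vq\cdot\vx}\psi$ to within $\varepsilon$ of their images under $e^{-iH_*s/\hbar}$, up to phases. If $\beta G>1$, its depth satisfies
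\begin{equation}\label{eq:lower}
U_0\ge\frac{m}{6k^2s^2}\,G^2\ln^2(\beta G).
\end{equation}
\end{theorem}

\begin{proof}
An error $\varepsilon$ in the state changes the expectation value of a unitary operator by at most $2\varepsilon$. At $t=s/G$, lemma~\ref{lem:response} and $\sinh z\le ze^z$ therefore give
\[
\sigma(s)-4\varepsilon\le\frac{\hbar q^2}{m}\,\frac sG\,e^{\Lambda s/G}.
\]
Hence $\Lambda\ge(G/s)\ln(\beta G)$, which is (\ref{eq:lower}).
\end{proof}

The condition $\sigma>0$ can be met for every $V$. For $\psi\in H^6$, both $\rho$ and $\rho'$ are twice continuously differentiable under $H_*$. Their initial values coincide, and their initial slopes differ by $i\hbar q^2\rho(0)/m$. Thus
\begin{equation}\label{eq:sigma}
\sigma(s)=\frac{\hbar q^2s}{m}\,|\rho(0)|+O(s^2),
\end{equation}
and $|\rho(0)|\ge3/4$ if $\vq\ne0$ is small enough.

Taken together, theorems~\ref{thm:main} and~\ref{thm:lower} settle the cost of the speed-up. Fix a band-limited $V$ and a ball in $H^6$ containing such a pair of states. Fix also a time $s$ with $\sigma(s)>0$ and an accuracy $0<\varepsilon<\sigma(s)/4$. For large $G$, the minimum depth needed to accelerate all normalized states in that ball lies between two positive constant multiples of $G^2\ln^2G$.

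The dependence of (\ref{eq:depth}) on the cycle period is optimal as well. After one cycle, the single-atom error in (\ref{eq:main}) is $O(h^3)$. By (\ref{eq:sigma}), any scheme that matches this accuracy at $s=h$ has $\beta\ge1/2$ for small $h$. For $G>2$ it then needs
\[
U_0\ge\frac{m\ln^2(G/2)}{6k^2t_c^2}.
\]
For $\kappa=k/2$, fixed $\delta$ and $G\ge4$, this agrees with the drive term of (\ref{eq:depth}) up to a factor bounded independently of $G$ and $t_c$.

\section{Conclusion and outlook}

We have shown that four modulated standing waves reduce the effective mass of atoms in an arbitrary tailored potential by any desired factor $G$. The stroboscopic dynamics is that of the undriven system played $G$ times faster, so the atomic mass and the site separation no longer bound the tunneling rate. The required depth grows as $G^2\ln^2G$, independently of the size of the pattern. Moreover, we have proved that no diffraction-limited scalar potential does better by more than a constant factor.

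The depths involved are large. For $^6$Li with $\kappa=4\,\mu\mathrm{m}^{-1}$, $t_c=4\,\mu$s, $\delta=3/4$ and $G=2$, the drive term of (\ref{eq:depth}) is about $k_B\times10$\,mK. We have not optimized the constant $C$, and theorem~\ref{thm:main} does not certify the accuracy at this operating point. If photon scattering scales with the depth, the number of photons scattered per tunneling time increases as $G\ln^2G$. The speed-up therefore helps against disturbances whose strength is fixed in the laboratory, such as stray fields and background collisions, but not against scattering. We have also assumed a perfectly periodic drive, and its tolerance to aberrations remains to be analyzed.

A natural extension concerns zero-range interactions, which theorem~\ref{thm:main} does not cover. It would also be desirable to bound the error of local observables in an interacting gas independently of the atom number, as we have done for the ideal gas. Finally, the gap between the constants in (\ref{eq:depth}) and (\ref{eq:lower}) leaves room for optimized waveforms with a considerably smaller depth at moderate speed-ups.

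\end{document}
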